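\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\DeclareMathOperator{\dist}{dist}

\title[Weierstrass division in ultradifferentiable classes]{An elementary proof of Thilliez's estimates for Weierstrass division}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Thilliez: a germ in a strongly regular Denjoy-Carleman class $\mathcal{C}_M$ can be divided by a suitable real-analytic Weierstrass polynomial $P$ with quotient and remainder of class $\mathcal{C}_{M^\sigma}$, where $\sigma$ is a {\L}ojasiewicz exponent attached to the roots of $P$. The proof rests on Fourier inversion, the Cauchy formula and the Schwarz lemma. It involves neither Whitney jets nor $\bar\partial$-flat extensions. It also shows that the geometric assumptions of the theorem can be reduced to the requirement that the locus of the roots have empty interior, which always holds when there is a single parameter.
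\end{abstract}

\maketitle

\section*{Introduction}
Let
\begin{equation*}
P(x,t)=x^d+a_1(t)x^{d-1}+\cdots+a_d(t)
\end{equation*}
be a polynomial whose coefficients are real-analytic near the origin of $\mathbb{R}^m$ and vanish at that point. To divide a function germ $f$ by $P$ is to write
\begin{equation}\label{division}
f(x,t)=P(x,t)q(x,t)+\sum_{j=0}^{d-1}r_j(t)x^j
\end{equation}
near the origin of $\mathbb{R}\times\mathbb{R}^m$. This can be done within the analytic germs by the theorem of Weierstrass, and within the $\mathcal{C}^\infty$ germs by the theorem of Malgrange and Mather \cite{Mal, Mat}.

In a strongly regular Denjoy-Carleman class $\mathcal{C}_M$, some regularity is lost in general. One can always take $q$ and the $r_j$ in the class associated with $M^d=((M_j)^d)_{j\geq0}$. This is due to Bronshtein \cite{Bro} for Gevrey classes and to Chaumat and Chollet \cite{CC1} in general. There is no loss when $P$ is hyperbolic \cite{Bro, CC2}. Thilliez \cite{Th} then showed that $d$ can be replaced by a {\L}ojasiewicz exponent $\sigma\in[1,d]$, which is optimal in a number of examples. He assumes that the set $\Gamma$ of the complex roots of $P(\cdot,t)$, for $t$ real and small, lies in a star of regularly separated analytic arcs.

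The proof in \cite{Th} extends $f$ to a function which is $\bar\partial$-flat along the whole star. This is done arc by arc, by means of the $\mathcal{C}_M$ version of Whitney's extension theorem and of a theorem on the gluing of ultradifferentiable jets. The extension is then inserted in a double integral formula of Chaumat and Chollet, whose kernels are estimated through a second {\L}ojasiewicz inequality.

We shall prove the same theorem without any of these tools. We expand $f$ in a series of entire functions, each of them small in a thin strip. For $t$ near a given point, each term is divided by a Cauchy integral along a rectangle which lies in the strip and avoids the roots. The local quotients are then added by means of a partition of unity in $t$. Since the roots outside the rectangle are simply ignored, nothing has to be extended along $\Gamma$. The only non-elementary result that we quote in the proof is the fact, also needed in \cite{Th}, that the infimum defining $\sigma$ is attained.

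This scheme comes from Mather's proof of the $\mathcal{C}^\infty$ theorem \cite{Mat}, in the form given by H\"ormander \cite[Section 7.5]{Ho}. Our cutoff functions are the classical infinite convolutions of \cite[Section 1.3]{Ho}, whose use under strong non-quasianalyticity goes back to Bruna \cite{Bru}. The expansion of $f$ is a variant of known results on holomorphic approximation, which originate in the work of Dyn'kin \cite{Dy}; see also \cite{Th3}. Belotto da Silva and Kiro \cite{BK} have recently combined such approximations with Cauchy division in a different problem, that of exact division in quasianalytic classes.

Used as it stands, the scheme gives the exponent $d$. The step which brings it down to $\sigma$, and which we believe to be new, is Proposition \ref{lower}. The definition of $\sigma$ only says that, when a real parameter receives a complex perturbation of size $\varepsilon^\sigma$, the roots stay within $O(\varepsilon)$ of $\Gamma$. They might still slide along $\Gamma$ and cross the rectangle. The Schwarz lemma rules this out as soon as $\Gamma$ is porous, that is, has holes at every scale. No other property of the star is used. In particular, the arcs need not be separated, which confirms an expectation expressed at the end of \cite{Th}.

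Section \ref{classes} fixes the notation. Section \ref{geometry} deals with $\Gamma$, $\sigma$ and the lower bound for $P$. The partitions of unity and the expansion of $f$ are constructed in Section \ref{decomp}. The division theorem is proved in Section \ref{divest}, which ends with a discussion of its assumptions.

\section{Denjoy-Carleman classes}\label{classes}

\subsection{Notation}
The lengths of multi-indices $J$ and $L$ are written $j$ and $l$, and $D^J$, $D^L$ are the corresponding partial derivatives. We equip $\mathbb{C}^n$ with the norm $\Vert w\Vert=\max_i\vert w_i\vert$. For $r>0$, the symbol $I_r$ stands for the interval $[-r,r]$, and $D_r$ for the closed disc in $\mathbb{C}$ with center $0$ and radius $r$. Functions may take complex values. If $f$ and $P$ are real, it suffices to take real parts in \eqref{division} to get a real quotient and remainder.

\subsection{Strongly regular sequences}
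Let $M=(M_j)_{j\geq0}$ be a sequence of positive numbers, and put $\lambda_j=M_{j+1}/M_j$. Throughout the paper, $M$ is \emph{strongly regular}. This means that
\begin{equation}\label{logc}
M_0=1\quad\text{and}\quad 1\leq\lambda_0\leq\lambda_1\leq\cdots,
\end{equation}
and that there is a constant $A\geq1$ such that, for all $p,j\in\mathbb{N}$,
\begin{equation}\label{modg}
M_{p+j}\leq A^{p+j}M_pM_j
\end{equation}
and
\begin{equation}\label{snqa}
\sum_{k\geq p}\frac{1}{(k+1)\lambda_k}\leq\frac{A}{\lambda_p}.
\end{equation}
We shall work with the numbers
\begin{equation*}
W_{p,j}=\prod_{k=p}^{p+j-1}\frac{\lambda_k}{\lambda_p}=\frac{M_{p+j}}{\lambda_p^jM_p}.
\end{equation*}
By \eqref{logc}, we have $1=W_{p,0}\leq W_{p,1}\leq\cdots$. Hence, for every real $\alpha\geq1$, \eqref{modg} gives
\begin{equation}\label{W}
\lambda_p^{\alpha j}\leq\lambda_p^{\alpha j}W_{p,j}\leq(\lambda_p^jW_{p,j})^\alpha\leq(A^{p+j}M_j)^\alpha.
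\end{equation}

\subsection{Function classes}
A smooth germ $f$ at the origin of $\mathbb{R}^n$ is \emph{of class $\mathcal{C}_M$} if there are a constant $C$ and a neighborhood of $0$ on which
\begin{equation*}
\vert D^Jf\vert\leq C^{j+1}j!\,M_j\quad\text{for all }J\in\mathbb{N}^n.
\end{equation*}
For $\alpha\geq1$, the class $\mathcal{C}_{M^\alpha}$ is defined in the same way, with $(M_j)^\alpha$ in place of $M_j$. It contains $\mathcal{C}_M$ and the analytic germs. It is an algebra, because \eqref{logc} implies $M_jM_k\leq M_{j+k}$, and it is stable under derivation because of \eqref{modg}.

\section{Roots of polynomials and porosity}\label{geometry}

\subsection{The root locus and the exponent $\sigma$}\label{objects}
Let $P$ be as in the Introduction. Fix $\eta>0$ such that the $a_j$ extend holomorphically to a neighborhood of $D_\eta^m$, and fix $\delta>0$. Put
\begin{gather*}
\Gamma=\{z\in\mathbb{C}: P(z,t)=0\text{ for some }t\in I_\eta^m\},\\
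Z=\{(z,\tau)\in D_\delta\times D_\eta^m: P(z,\tau)=0\}.
\end{gather*}
Let $\sigma$ be the infimum of the numbers $\alpha\geq1$ for which an inequality $\Vert\Im\tau\Vert\geq c\dist(z,\Gamma)^\alpha$, with $c>0$, holds on $Z$. This is the exponent of \cite{Th}. There, the inequality is written $\rho(z)\geq c\dist(z,\Gamma)^\alpha$, where $\rho(z)$ is the distance from the fiber $\{\tau:(z,\tau)\in Z\}$ to $\mathbb{R}^m$, and $\delta$ is chosen so that these fibers are non-empty.

The infimum is attained, by the following theorem of Bochnak and Risler \cite{BR}. \emph{Let $g$ and $h$ be continuous subanalytic functions on a compact subanalytic set, with $g^{-1}(0)\subset h^{-1}(0)$. Then there are exponents $\alpha>0$ such that $\vert g\vert\geq c\vert h\vert^\alpha$ for some $c>0$, and their infimum, if it is positive, is itself such an exponent.} Note that any larger exponent then works too, since $h$ is bounded.

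We take $g=\Vert\Im\tau\Vert$ and $h=\dist(z,\Gamma)$ on the compact semianalytic set $Z$. The set $\Gamma$ is a projection of a compact semianalytic set, so $\Gamma$ and $h$ are subanalytic (see \cite{BM}). Moreover, $g=0$ implies $h=0$ by the definition of $\Gamma$. Thus there is $c_0>0$ such that
\begin{equation}\label{loj}
\Vert\Im\tau\Vert\geq c_0\dist(z,\Gamma)^\sigma\quad\text{for all }(z,\tau)\in Z.
\end{equation}
We shall use nothing about $\sigma$ except \eqref{loj} and $\sigma\geq1$.

\subsection{Geometric assumptions on $\Gamma$}\label{assumptions}
We say that $\Gamma$ is \emph{porous} if there is $\kappa>0$ such that, for every $z\in\mathbb{C}$ and every $\varepsilon\in\,]0,1]$, some point $w\in\mathbb{C}$ satisfies
\begin{equation}\label{hole}
\vert w-z\vert\leq\varepsilon\quad\text{and}\quad\dist(w,\Gamma)\geq2\kappa\varepsilon.
\end{equation}

In \cite{Th}, it is assumed that $\Gamma$ is covered by a compact subset of $\mathbb{R}$ and finitely many arcs $\gamma([0,1])$, where each $\gamma$ is biholomorphic near the closed unit disc and $\gamma(0)=0$. These pieces are also required to meet only at $0$ and to be $1$-regularly separated, but we shall not need that. The difference quotient of such a map $\gamma$ extends continuously to $[0,1]^2$ and does not vanish there, so $\gamma$ is bi-Lipschitz on $[0,1]$. The real piece lies in a segment. The next lemma therefore shows that \emph{the assumptions of \cite{Th} imply porosity}.

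\begin{lem}\label{arcs}
If $\Gamma$ is covered by finitely many bi-Lipschitz images of $[0,1]$, then $\Gamma$ is porous.
\end{lem}
\begin{proof}
Let $\gamma$ be one of the parametrizations, with bi-Lipschitz constant $\Lambda$. The parameters that $\gamma$ sends into $z+D_{2\varepsilon}$ lie in a subinterval of $[0,1]$ of length at most $4\Lambda\varepsilon$, whose image has length at most $4\Lambda^2\varepsilon$. Hence, for $0<\kappa\leq1$, the set $\Gamma\cap(z+D_{2\varepsilon})$ is covered by at most $C/\kappa$ discs of radius $\kappa\varepsilon$, where $C\geq1$ depends only on the arcs. Take $\kappa=1/(10C)$. The concentric discs of radius $3\kappa\varepsilon$ have total area at most $\frac{9}{10}\pi\varepsilon^2$, so they miss some point $w$ of $z+D_\varepsilon$. This point is at distance at least $2\kappa\varepsilon$ from $\Gamma\cap(z+D_{2\varepsilon})$, and at least $\varepsilon$ from the rest of $\Gamma$.
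\end{proof}

\subsection{A lower bound for $P$}
Since $P(z,0)=z^d$, we can fix $\eta'$ with $0<\eta'\leq\min(1,\eta/2)$ such that
\begin{equation}\label{small}
\text{for }\Vert\tau\Vert\leq2\eta',\text{ all the roots of }P(\cdot,\tau)\text{ lie in }D_\delta\cap D_1.
\end{equation}
A family of holomorphic functions whose values omit a fixed disc is equicontinuous. The following proof adapts the usual argument for this fact to the roots of $P$.

\begin{prop}\label{lower}
Assume that $\Gamma$ is porous. There is a constant $c\in\,]0,\eta']$ with the following property. Let $\varepsilon\in\,]0,1]$, let $s\in I_{\eta'}^m$, and let $z\in\mathbb{C}$ be at distance at least $\varepsilon$ from every root of $P(\cdot,s)$. Then
\begin{equation*}
\vert P(z,\tau)\vert\geq c\,\varepsilon^d\quad\text{for all }\tau\in\mathbb{C}^m\text{ with }\Vert\tau-s\Vert\leq c\,\varepsilon^\sigma.
\end{equation*}
\end{prop}
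\begin{proof}
Choose $w$ as in \eqref{hole}. Put $c_1=\min(\eta',c_0\kappa^\sigma)$ and let $\Delta$ be the polydisc $\Vert\tau-s\Vert\leq c_1\varepsilon^\sigma$. If $\tau\in\Delta$ and $\mu$ is a root of $P(\cdot,\tau)$, then $(\mu,\tau)\in Z$ by \eqref{small}, and \eqref{loj} gives $\dist(\mu,\Gamma)\leq\kappa\varepsilon$. Hence $\vert w-\mu\vert\geq\kappa\varepsilon$. It follows that $\vert P(w,\tau)\vert\geq(\kappa\varepsilon)^d$ on $\Delta$, and that the function
\begin{equation*}
F(\tau)=\frac{P(z,\tau)}{P(w,\tau)}=\prod_{\mu}\frac{z-\mu}{w-\mu},
\end{equation*}
where $\mu$ runs over the $d$ roots of $P(\cdot,\tau)$, is holomorphic on $\Delta$ and bounded there by $K=(1+1/\kappa)^d$.

For the roots of $P(\cdot,s)$, we have $\vert w-\mu\vert\leq\varepsilon+\vert z-\mu\vert\leq2\vert z-\mu\vert$, so $\vert F(s)\vert\geq2^{-d}$. The Schwarz lemma, applied on the complex lines through $s$, gives
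\begin{equation*}
\vert F(\tau)-F(s)\vert\leq2K\,\frac{\Vert\tau-s\Vert}{c_1\varepsilon^\sigma}\quad\text{for }\tau\in\Delta.
\end{equation*}
Set $c=2^{-d-2}c_1/K$. For $\Vert\tau-s\Vert\leq c\,\varepsilon^\sigma$, we obtain $\vert F(\tau)\vert\geq2^{-d-1}$, and therefore $\vert P(z,\tau)\vert\geq2^{-d-1}(\kappa\varepsilon)^d\geq c\,\varepsilon^d$.
\end{proof}

\section{On decompositions of ultradifferentiable functions}\label{decomp}

\subsection{Partitions of unity}
We attach a cutoff function to each tail of the series in \eqref{snqa}.

\begin{lem}\label{partition}
For every $p\in\mathbb{N}$, there is a function $\chi_p\in\mathcal{C}^\infty(\mathbb{R}^n)$, supported in $I_{3/4}^n$ and equal to $1$ near $0$, whose translates by $\mathbb{Z}^n$ add up to $1$, and such that
\begin{equation}\label{chi}
\vert D^J\chi_p\vert\leq2^p(8A)^jj!\,W_{p,j}\quad\text{for all }J\in\mathbb{N}^n.
\end{equation}
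\end{lem}
\begin{proof}
For $k\geq p$, put $b_k=\lambda_p/(4A(k+1)\lambda_k)$ and let $\omega_k$ be the uniform probability measure on the cube $I_{b_k}^n$. By \eqref{snqa}, we have $\sum_{k\geq p}b_k\leq1/4$. Hence $\omega=\omega_p*\omega_{p+1}*\cdots$, the law of a sum of independent random variables with laws $\omega_k$, is a probability measure carried by $I_{1/4}^n$. Let $\chi_p$ be the convolution of $\omega$ with the indicator function of $[-\frac12,\frac12[^n$. It is supported in $I_{3/4}^n$ and equals $1$ near $0$. Its integer translates add up to $1$, because those of the indicator function do.

Each first-order partial derivative of $\omega_k$ is a measure of total variation $1/b_k$. To compute the distribution $D^J\chi_p$, let one derivative fall on each of $\omega_p,\ldots,\omega_{p+j-1}$. The convolution of the remaining factors is a continuous function with values in $[0,1]$. Thus $D^J\chi_p$ is continuous, and
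\begin{equation*}
\vert D^J\chi_p\vert\leq\frac{1}{b_p\cdots b_{p+j-1}}=(4A)^j\,\frac{(p+j)!}{p!}\,W_{p,j}.
\end{equation*}
This gives \eqref{chi}, since $(p+j)!\leq2^{p+j}p!\,j!$.
\end{proof}

\subsection{Series of entire functions}
In the next lemma, it is essential that $C$ does not depend on $B$: by narrowing the strips, we can make the terms decay at any prescribed geometric rate.

\begin{lem}\label{series}
Let $f$ be a germ of class $\mathcal{C}_M$ at the origin of $\mathbb{R}^n$. There is a constant $C$ such that, for every $B\geq1$, we can write $f=\sum_{p\geq0}u_p$ near $0$ in $\mathbb{R}^n$, where the $u_p$ are entire functions on $\mathbb{C}^n$ and
\begin{equation*}
\vert u_p(w)\vert\leq C^{p+1}B^{-p}\quad\text{whenever }\Vert\Im w\Vert\leq\frac{1}{B\lambda_p}.
\end{equation*}
\end{lem}
\begin{proof}
Since $W_{0,j}\leq M_j$, we may multiply $f$ by a rescaled copy of $\chi_0$, and so assume that $f$ has compact support and satisfies the $\mathcal{C}_M$ estimates on all of $\mathbb{R}^n$. For $\xi\in\mathbb{R}^n$, write $\vert\xi\vert=\sum_i\vert\xi_i\vert$. Integrating by parts in a variable for which $\vert\xi_i\vert$ is largest, we see that the Fourier transform of $f$ satisfies $\vert\xi\vert^j\vert\hat f(\xi)\vert\leq C_1^{j+1}j!\,M_j$ for all $j$. Adding the cases $j=p$ and $j=p+n+1$, and using \eqref{modg}, we get
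\begin{equation}\label{fourier}
\vert\xi\vert^p\vert\hat f(\xi)\vert\leq\frac{C_2^{p+1}p!\,M_p}{1+\vert\xi\vert^{n+1}}\quad\text{for all }p\in\mathbb{N}.
\end{equation}
Put $R_0=0$ and $R_p=Bp\lambda_{p-1}$ for $p\geq1$. This sequence increases to infinity. By Fourier inversion, $f$ is the sum of the entire functions
\begin{equation*}
u_p(w)=\frac{1}{(2\pi)^n}\int_{R_p\leq\vert\xi\vert<R_{p+1}}e^{iw\cdot\xi}\hat f(\xi)\,d\xi.
\end{equation*}
On the domain of integration, we have $\vert\xi\vert^p\geq R_1\cdots R_p=B^pp!\,M_p$. If $\Vert\Im w\Vert\leq1/(B\lambda_p)$, we also have $\vert e^{iw\cdot\xi}\vert\leq e^{p+1}$ there. By \eqref{fourier}, the integrand is then bounded by $(eC_2)^{p+1}B^{-p}(1+\vert\xi\vert^{n+1})^{-1}$, and the lemma follows.
\end{proof}

\section{Division with estimates}\label{divest}

\subsection{A local division formula}
We assume that $\Gamma$ is porous, and $c$ denotes the constant of Proposition \ref{lower}.

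\begin{lem}\label{local}
Let $\varepsilon\in\,]0,1]$ and $s\in I_{\eta'}^m$. Let $u$ be an entire function on $\mathbb{C}\times\mathbb{C}^m$ such that $\vert u(w)\vert\leq S$ for $\Vert\Im w\Vert\leq2(d+1)\varepsilon$. Then there is a holomorphic function $v$ on
\begin{equation*}
\Omega=\{(x,\tau)\in\mathbb{C}\times\mathbb{C}^m:\vert\Re x\vert<2,\ \vert\Im x\vert<\varepsilon,\ \Vert\tau-s\Vert<c\,\varepsilon^\sigma\}
\end{equation*}
such that $u-Pv$ is a polynomial in $x$ of degree less than $d$, and $\vert v\vert\leq CS\varepsilon^{-d-1}$. The constant $C$ depends only on $c$ and $d$.
\end{lem}
\begin{proof}
Among the $d+1$ disjoint intervals $](2k-1)\varepsilon,(2k+1)\varepsilon[$, $1\leq k\leq d+1$, there is one that contains none of the numbers $\vert\Im\mu\vert$, where $\mu$ is a root of $P(\cdot,s)$. Let $y$ be its midpoint, and let $R$ be the rectangle $\vert\Re z\vert\leq3$, $\vert\Im z\vert\leq y$. By the choice of $y$ and by \eqref{small}, every point of $\partial R$ is at distance at least $\varepsilon$ from the roots of $P(\cdot,s)$. So Proposition \ref{lower} applies, and for $z\in\partial R$ and $(x,\tau)\in\Omega$ we have
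\begin{equation*}
\vert P(z,\tau)\vert\geq c\,\varepsilon^d,\qquad\vert z-x\vert\geq\varepsilon,\qquad\vert u(z,\tau)\vert\leq S.
\end{equation*}
As $\partial R$ has length at most $12+8(d+1)$, the function
\begin{equation*}
v(x,\tau)=\frac{1}{2\pi i}\int_{\partial R}\frac{u(z,\tau)}{P(z,\tau)(z-x)}\,dz
\end{equation*}
is holomorphic on $\Omega$ and satisfies the required bound. Since $x$ lies inside $R$, the Cauchy formula for $u$ gives
\begin{equation*}
u(x,\tau)-P(x,\tau)v(x,\tau)=\frac{1}{2\pi i}\int_{\partial R}\frac{u(z,\tau)}{P(z,\tau)}\,\frac{P(z,\tau)-P(x,\tau)}{z-x}\,dz,
\end{equation*}
and the last fraction is a polynomial in $x$ of degree $d-1$.
\end{proof}

\subsection{Estimates and the main result}
In view of Section \ref{assumptions}, the following statement contains the main theorem of \cite{Th}.

\begin{thm}\label{main}
Assume that $M$ is strongly regular and that $\Gamma$ is porous. Then every germ $f$ of class $\mathcal{C}_M$ at the origin of $\mathbb{R}\times\mathbb{R}^m$ admits a division \eqref{division} in which the germs $q$ and $r_0,\ldots,r_{d-1}$ are of class $\mathcal{C}_{M^\sigma}$.
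\end{thm}
\begin{proof}
Write $f=\sum_pu_p$ as in Lemma \ref{series}, with a number $B\geq1$ to be chosen below. Put
\begin{equation*}
\varepsilon_p=\frac{1}{2(d+1)B\lambda_p},\qquad h_p=\frac{c}{2}\,\varepsilon_p^\sigma,
\end{equation*}
and let $V$ be the set of real points $(x,t)$ with $\vert x\vert<1$ and $\Vert t\Vert<\eta'/2$. For each $s\in h_p\mathbb{Z}^m\cap I_{\eta'}^m$, let $v_{p,s}$ be the function given by Lemma \ref{local} for $u_p$, $\varepsilon_p$ and $s$. Set $\chi_{p,s}(t)=\chi_p((t-s)/h_p)$, where $\chi_p$ is given by Lemma \ref{partition} with $n=m$. Since $h_p\leq\eta'/2$, we have $\sum_s\chi_{p,s}=1$ on $V$. For fixed $p$, each $t$ belongs to the supports of at most $2^m$ of these functions. We define
\begin{equation*}
q_p(x,t)=\sum_s\chi_{p,s}(t)\,v_{p,s}(x,t)\quad\text{for }(x,t)\in V,
\end{equation*}
each term being extended by zero outside the support of $\chi_{p,s}$.

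Let $(x,t)\in V$, with $t$ in the support of $\chi_{p,s}$. The domain of $v_{p,s}$ contains the open polydisc centered at $(x,t)$, with radius $\varepsilon_p$ in the first variable and $h_p$ in the others. Hence $q_p$ is smooth on $V$, and the Cauchy inequalities give
\begin{equation*}
\vert D_x^kD_t^Lv_{p,s}(x,t)\vert\leq C_1^{p+1}B^{-p}\,k!\,l!\,\varepsilon_p^{-(k+d+1)}h_p^{-l},
\end{equation*}
where $C_1\geq1$ depends only on the constants of Lemmas \ref{series} and \ref{local}, and so \emph{not on $B$}. We combine this with \eqref{chi} in the Leibniz formula. Since $j!\,(l-j)!\leq l!$ and $W_{p,j}\leq W_{p,l}$ for $j\leq l$, we obtain on $V$
\begin{equation*}
\vert D_x^kD_t^Lq_p\vert\leq2^{m+p}C_1^{p+1}B^{-p}(16A)^l\,k!\,l!\,\varepsilon_p^{-(k+d+1)}h_p^{-l}W_{p,l}.
\end{equation*}
Now apply \eqref{W}, first with $\alpha=1$ and then with $\alpha=\sigma$. Writing $E=2(d+1)AB$, we get
\begin{equation*}
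\varepsilon_p^{-(k+d+1)}\leq A^pE^{k+d+1}M_{k+d+1},\qquad
h_p^{-l}W_{p,l}\leq A^{\sigma p}(2E^\sigma/c)^l(M_l)^\sigma.
\end{equation*}
Moreover, $M_{k+d+1}\leq A^{k+d+1}M_{d+1}M_k$. Therefore
\begin{equation*}
\vert D_x^kD_t^Lq_p\vert\leq\Big(\frac{2C_1A^{\sigma+1}}{B}\Big)^pC_2^{k+l+1}\,k!\,l!\,M_k(M_l)^\sigma\quad\text{on }V,
\end{equation*}
where $C_2$ depends on $B$, but not on $p$, $k$ or $L$. We choose $B=4C_1A^{\sigma+1}$. Then the series $q=\sum_pq_p$ converges uniformly on $V$, together with all its derivatives, and
\begin{equation}\label{aniso}
\vert D_x^kD_t^Lq\vert\leq2C_2^{k+l+1}\,k!\,l!\,M_k(M_l)^\sigma\quad\text{on }V.
\end{equation}
As $k!\,l!\,M_k(M_l)^\sigma\leq(k+l)!\,(M_{k+l})^\sigma$, the germ $q$ is of class $\mathcal{C}_{M^\sigma}$.

Finally, each function $u_p-Pq_p=\sum_s\chi_{p,s}\,(u_p-Pv_{p,s})$ is a polynomial in $x$ of degree less than $d$. This property passes to pointwise limits, so it holds for $f-Pq$ near the origin. This is \eqref{division}, with
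\begin{equation*}
r_j(t)=\frac{1}{j!}D_x^j(f-Pq)(0,t).
\end{equation*}
Since $f$, $P$ and $q$ are of class $\mathcal{C}_{M^\sigma}$, so are the $r_j$.
\end{proof}

\begin{rem}
Estimate \eqref{aniso} also gives the refinement noted in \cite{Th}: the quotient loses regularity only in $t$, and remains of class $\mathcal{C}_M$ in $x$.
\end{rem}

\begin{rem}
Proposition \ref{lower} has only been used for $z$ in a bounded set. For such $z$, it holds for every $P$ if $\sigma$ is replaced by $d$, because $\vert P(z,s)\vert\geq\varepsilon^d$ and $P$ is Lipschitz in $\tau$. The same proof thus recovers the $\mathcal{C}_{M^d}$ division of \cite{Bro, CC1} for analytic coefficients, with no assumption on $\Gamma$.
\end{rem}

\subsection{Discussion of examples}
We end with some comments on the porosity assumption. They play no part in the proof above.

\begin{exam}
Suppose that $\Gamma$ has empty interior. It is a compact subanalytic subset of the plane, so by cell decomposition (see \cite{DM}) it is a finite union of points, vertical segments and graphs of subanalytic $\mathcal{C}^1$ functions $g$ on bounded intervals. After a finite subdivision, we have either $\vert g'\vert\leq1$ or $\vert g'\vert\geq1$ on each interval. Exchanging the axes in the second case, we obtain graphs of Lipschitz functions, and Lemma \ref{arcs} applies. Hence Theorem \ref{main} holds whenever $\Gamma$ has empty interior.

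This covers \emph{every} polynomial $P$ when $m=1$. Indeed, $\Gamma$ is then the projection of the set $\{(z,t)\in\mathbb{C}\times I_\eta:P(z,t)=0\}$, which has finite fibers over $I_\eta$ and is therefore of dimension $1$.
\end{exam}

\begin{exam}
Let $m=1$ and $P(x,t)=\prod_{j=1}^d(x-\mu_j(t))$, where the $\mu_j$ are holomorphic near $D_\eta$ and vanish at $0$. We have $\vert\mu_j(\tau)-\mu_j(\Re\tau)\vert\leq C\vert\Im\tau\vert$, so $\sigma=1$. Division by $P$ thus preserves $\mathcal{C}_M$, whatever cusps or tangencies the curves $\mu_j(I_\eta)$ may have. An instance is $(x-t)^2+t^4$, which violates the separation assumption of \cite{Th} and is handled there by a special change of variables.
\end{exam}

\begin{exam}
The porosity assumption cannot simply be deleted. For $P(x,t)=x^2+t_1x+t_2$, the set $\Gamma$ is a neighborhood of $0$, so $\sigma=1$ when $\delta$ is small. We argue as in the optimality example of \cite{Th}. By \cite[Theorem 1]{Th2}, there is a germ $f(x)$ of class $\mathcal{C}_M$ with $\vert f^{(j)}(0)\vert\geq j!\,M_j$ for all $j$. Setting $t=(0,-x^2)$ in \eqref{division} and comparing the Taylor coefficients of order $2k$, we find
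\begin{equation*}
\frac{\vert D_{t_2}^kr_0(0)\vert}{k!}=\frac{\vert f^{(2k)}(0)\vert}{(2k)!}\geq M_{2k}\geq(M_k)^2.
\end{equation*}
Since \eqref{logc} and \eqref{snqa} force $(M_k)^{1/k}\to\infty$, the germ $r_0$ cannot be of class $\mathcal{C}_M$.
\end{exam}

\end{document}
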